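\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Structural colorful Helly theorems\\ for convex sets and Leray complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

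\begin{document}
\maketitle

\begin{abstract}
Rao recently showed that the hypothesis of the Kim--Lew extension of the colorful Helly theorem forces a sum of dimensions of intersections to be nonnegative. We replace this inequality by a structure theorem, valid for every matroid. If the family has no common point, then either a single intersection has large dimension, or there are $d+1$ affinely independent points each of which misses only a few sets. In particular, we determine all dimension vectors that occur in the colorful Helly theorem. We prove an analogous theorem for $d$-Leray complexes in the whole range of parameters. It implies Rao's proposed topological inequality for all colorings. For general matroids, we give nearly matching conditions for the validity and the failure of that inequality, and an exact criterion under the strengthened Kim--Lew condition. We also disprove a conjecture of Kim and Lew.
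\end{abstract}

\section{Introduction}

By Helly's theorem~\cite{Helly}, finitely many convex sets in $\R^d$ have a common point as soon as any $d+1$ or fewer of them do. The colorful version, due to Lov\'asz~\cite{Barany}, concerns $d+1$ finite nonempty families of convex sets in $\R^d$: if every choice of one set from each family has a common point, then so does one of the families. Kim and Lew~\cite{KL} unified its extensions by Kalai and Meshulam~\cite{KM05}, by Arocha et al.~\cite{Arocha}, and by Montejano and Karasev~\cite{MK}.

We fix the following notation for the whole paper. The integers $d,r,m,k$ satisfy
\[
d\geq0,\qquad r\geq d+1,\qquad 1\leq m\leq k\leq\min\{m+d,r\}.
\]
We put $p=1$ if $k=1$, and $p=d+1$ otherwise. Further, $V$ is a finite set with $|V|\geq m+d$, and $M$ is a matroid of rank $r$ on $V$ with rank function $\rho$. A \emph{flat} is a set that equals its span. A coloring of $V$ with $r$ colors defines a \emph{partition matroid}, in which $\rho$ counts colors and the flats are the unions of color classes. We abbreviate $S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$ and $S-v$. For a family $(C_v)_{v\in V}$, we write $C(S)=\bigcap_{v\in S}C_v$, and we set $\dim\varnothing=-1$.

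\begin{definition}\label{def:semi}
A family $(C_v)_{v\in V}$ of convex sets in $\R^d$ satisfies the \emph{semi-intersecting condition} if, for all disjoint $A,W\subseteq V$ with $|A|=d$, $|W|=m$ and $\rho(A\cup W)\geq k$, there is $v\in W$ with $C(A+v)\neq\varnothing$.
\end{definition}

Kim and Lew proved that this condition yields a flat $F$ of rank $k-1$ with $C(V\setminus F)\neq\varnothing$; see Theorems~1.6 and~1.9 in~\cite{KL}. For colorings, Rao~\cite{Rao} obtained the following stronger conclusion.

\begin{theorem}[Theorem~1.7 in~\cite{Rao}]\label{thm:rao}
Let $M$ be a partition matroid, and let $(C_v)_{v\in V}$ satisfy the semi-intersecting condition. Then there are distinct flats $F_1,\dots,F_p$ of rank $k-1$ with $\sum_{i=1}^p\dim C(V\setminus F_i)\geq0$.
\end{theorem}

Rao also allows $|V|<m+d$; that case reduces to ours when $m$ is replaced by $|V|-d$. Our main geometric result describes the configurations responsible for this inequality.

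\begin{theorem}\label{thm:geom}
Let $M$ be any matroid, and let $(C_v)_{v\in V}$ satisfy the semi-intersecting condition. Then at least one of the following holds.
\begin{enumerate}
\item $C(V)\neq\varnothing$.
\item There is a flat $F$ such that $C(V\setminus F)\neq\varnothing$ and
$\dim C(V\setminus F)\geq d+1-k+\rho(F)$.
\item There are $d+1$ affinely independent points, each of which lies in all but at most $m-1$ of the sets.
\end{enumerate}
\end{theorem}

For a coloring, alternative~(ii) says that, for some $a\geq0$, there are $r-k+1+a$ color classes whose members have a common intersection of dimension at least $\max\{0,d-a\}$. Alternative~(iii) does not involve the colors. We show in Section~\ref{sec:sharp} that neither of them can be omitted. A short count gives Rao's theorem and removes its restriction to colorings.

\begin{corollary}\label{cor:geom}
Theorem~\ref{thm:rao} holds for every matroid $M$.
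\end{corollary}

In the setting of Lov\'asz's theorem, Theorem~\ref{thm:rao} says that the dimensions of the intersections of the $d+1$ families have nonnegative sum. Theorem~\ref{thm:geom} gives the exact restriction on these dimensions.

\begin{corollary}\label{cor:vectors}
Let $d\geq d_1\geq\dots\geq d_{d+1}\geq-1$ be integers. There are finite nonempty families $\cC_1,\dots,\cC_{d+1}$ of convex sets in $\R^d$ that satisfy the hypothesis of the colorful Helly theorem and have $\dim\bigcap\cC_j=d_j$ for all $j$ if and only if $d_i\geq d+1-i$ for some $i$.
\end{corollary}

The case $m=1$ of Theorem~\ref{thm:geom}, which gives the necessity in Corollary~\ref{cor:vectors}, can also be extracted from the topological proofs of Theorem~2.4 and Lemma~6.2 in~\cite{Rao}. For general $m$, the Leray property of the nerve is not sufficient (Theorem~\ref{thm:KLfalse}), and we use a pivoting argument instead.

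Section~\ref{sec:top} states our results for $d$-Leray complexes, and Section~\ref{sec:prelim} contains auxiliary lemmas. The geometric and topological structure theorems are proved in Sections~\ref{sec:geomproof} and~\ref{sec:topproof}. Section~\ref{sec:basis} proves the positive results on Rao's conjecture, and Section~\ref{sec:examples} gives the constructions.

\section{Extensions for $d$-Leray complexes}\label{sec:top}

\subsection{Topological background}

Let $X$ be a simplicial complex on $V$. We write $X[S]$ for the subcomplex induced on $S$, and $\lk(X,\tau)=\{\sigma\subseteq V\setminus\tau:\sigma\cup\tau\in X\}$ for the link of a face $\tau$. Homology is reduced and has integer coefficients. The \emph{Leray number} $L(X)$ is the least $j\geq0$ such that $\widetilde H_i(X[S])=0$ for all $S\subseteq V$ and $i\geq j$. The complex is \emph{$d$-Leray} if $L(X)\leq d$. Nerves of convex sets in $\R^d$ have this property~\cite{Wegner}.

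The \emph{link-Leray dimension}, introduced in~\cite{Rao} at the suggestion of Polyanskii, is $\delta_X(\tau)=L(\lk(X,\tau))$ for $\tau\in X$, and $\delta_X(\tau)=-1$ for $\tau\notin X$. In all statements about complexes, $d\geq1$ and $X$ is a $d$-Leray complex on $V$.

\subsection{Previous topological extensions}

The pair $(X,M)$ satisfies the \emph{Kim--Lew condition} if, whenever $A\subseteq U\subseteq V$ with $|A|=d+1$, $A\notin X$, $|U|=d+m$ and $\rho(U)\geq k$, some $v\in U\setminus A$ satisfies $A-a+v\in X$ for all $a\in A$. It satisfies the \emph{strengthened Kim--Lew condition} if each $(d+m)$-set of rank at least $k$ contains at most $m-1$ nonfaces of size $d+1$. The second condition implies the first~\cite[Remark~1.8]{KL}.

Extending~\cite{KM05}, Kim and Lew showed that their condition yields a face $\tau$ with $\rho(V\setminus\tau)\leq k-1$~\cite[Theorem~1.7]{KL}. Rao proposed a dimensional version.

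\begin{conjecture}[Conjecture~2.6 in~\cite{Rao}]\label{conj}
If $(X,M)$ satisfies the Kim--Lew condition, then there are a basis $B$ of $M$ and distinct $(k-1)$-subsets $J_1,\dots,J_p$ of $B$ with $\sum_{i=1}^p\delta_X(V\setminus\Span J_i)\geq0$.
\end{conjecture}

Rao proved this for $m=1$ and for $k-m\geq d-1$. Rao also disproved it for $m=k=2$ and $r=d+1\geq3$, by an example that satisfies the strengthened condition; see Theorems~2.7 and~2.8 in~\cite{Rao}.

\subsection{Our contribution}

The following counterpart of Theorem~\ref{thm:geom} holds for all parameters.

\begin{theorem}\label{thm:top}
If $(X,M)$ satisfies the Kim--Lew condition, then at least one of the following holds.
\begin{enumerate}
\item $V\in X$.
\item There is a flat $F$ such that $V\setminus F\in X$ and $\delta_X(V\setminus F)\geq d+1-k+\rho(F)$.
\item There is a set $N$ with $|N|\leq m-2$ such that $X[V\setminus N]$ has exactly one minimal nonface, and this nonface has size $d+1$.
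\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:top}
If $(X,M)$ satisfies the Kim--Lew condition, then there are distinct flats $F_1,\dots,F_p$ of rank $k-1$ with $\sum_{i=1}^p\delta_X(V\setminus F_i)\geq0$. In particular, Conjecture~\ref{conj} holds for all parameters when $M$ is a partition matroid.
\end{corollary}

Thus the conjecture fails only because it asks for flats spanned by subsets of one basis. The next theorem shows when this can be achieved for every matroid. Put
\[
\Psi(q,e)=q\binom{q+e}{q-1}.
\]

\begin{theorem}\label{thm:threshold}
Let $m\geq2$, $q=k-m+2$ and $e=r-k$.
\begin{enumerate}
\item Suppose that $k>m$ or $m>d$. If $\Psi(q,e)>d$, then Conjecture~\ref{conj} holds for $(d,r,m,k)$.
\item If $k=m\leq d$, or if $2\Psi(q,2e)\leq d$, then Conjecture~\ref{conj} fails for $(d,r,m,k)$.
\end{enumerate}
\end{theorem}

Since $\Psi(q,e)\geq\Psi(q,0)=q^2$, the conjecture holds whenever $k>m$ and $(k-m+2)^2>d$. It fails for $r=k$ whenever $2(k-m+2)^2\leq d$. Hence the requirement $k-m\geq d-1$ of~\cite{Rao} is lowered to one of order $\sqrt d$, and this order is optimal. We do not decide the remaining window $\Psi(q,e)\leq d<2\Psi(q,2e)$. Under the strengthened condition, the answer is exact.

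\begin{theorem}\label{thm:strong}
The conclusion of Conjecture~\ref{conj} holds for all pairs that satisfy the strengthened Kim--Lew condition with parameters $(d,r,m,k)$ if and only if $d=1$ or $(m,k)\neq(2,2)$.
\end{theorem}

Finally, Kim and Lew conjectured that the condition of Definition~\ref{def:semi}, with ``$A+v\in X$'' in place of ``$C(A+v)\neq\varnothing$'', already gives a face $\tau$ of a $d$-Leray complex with $\rho(V\setminus\tau)\leq k-1$~\cite[Conjecture~7.1]{KL}.

\begin{theorem}\label{thm:KLfalse}
This conjecture is false for $(d,r,m,k)=(2,9,6,6)$, for every choice of homology coefficients.
\end{theorem}

\section{Preliminaries and auxiliary properties}\label{sec:prelim}

\subsection{Matroids and counting}

The \emph{nullity} $\nu(S)=|S|-\rho(S)$ is monotone under inclusion. Greedy extension shows that, if $S\subseteq T\subseteq V$ and $|S|\leq j\leq|T|$, then there is a set $U$ with
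\begin{equation}\label{eq:greedy}
S\subseteq U\subseteq T,\qquad |U|=j,\qquad \rho(U)=\min\{\rho(T),\,j-\nu(S)\}.
\end{equation}
We put $t=d+m-k$, so that a $(d+m)$-set has rank at least $k$ exactly when its nullity is at most $t$. The sets of nullity at most $t$ form a matroid $M^t$, with rank function $\min\{|S|,\rho(S)+t\}$~\cite[Lemmas~3.1 and~3.2]{KL}.

A \emph{weight} is a monotone function $w:2^V\to\mathbb Z_{\geq0}$. We shall use the weights
\[
w_C(S)=\dim C(V\setminus S)+1,\qquad w_X(S)=\delta_X(V\setminus S)+1,
\]
where $C(\varnothing)=\R^d$; the second is monotone by Lemma~\ref{lem:known} below. For a basis $B$, put
\[
\Sigma_w(B)=\sum_{J\in\binom{B}{k-1}}w(\Span J).
\]
This sum involves $\binom r{k-1}\geq p$ distinct flats. A list of at least $p$ nonnegative integers has sum at least $p$ if and only if its $p$ largest entries do. Hence Conjecture~\ref{conj} asserts that $\Sigma_{w_X}(B)\geq p$ for some $B$. Likewise, Corollaries~\ref{cor:geom} and~\ref{cor:top} assert that the flats of rank $k-1$ have total weight at least $p$.

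If $S$ lies in the span of at most $j\leq k-1$ elements of $B$, then
\begin{equation}\label{eq:count}
\Bigl|\Bigl\{J\in\tbinom B{k-1}:S\subseteq\Span J\Bigr\}\Bigr|\geq\binom{r-j}{k-1-j}\geq k-j.
\end{equation}

\begin{lemma}\label{lem:count}
Let $w$ be a weight with values at most $d+1$.
\begin{enumerate}
\item If $w(\varnothing)\geq1$, or if some flat $F$ has $w(F)\geq\max\{1,d+2-k+\rho(F)\}$, then $\Sigma_w(B)\geq p$ for some basis $B$.
\item Let $S_0,\dots,S_d$ be sets of size at most $k-1$ such that $w(F)\geq|\{i:S_i\subseteq F\}|$ for every flat $F$. Then the flats of rank $k-1$ have total weight at least $d+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $w(\varnothing)\geq1$, any basis works. Given $F$, we count as in Section~6 of~\cite{Rao}. Put $a=k-1-\rho(F)\geq0$, and let $B$ contain a basis of $F$. By~\eqref{eq:count},
\[
\Sigma_w(B)\geq(a+1)\max\{1,d+1-a\}\geq d+1.
\]
Part~(ii) holds because each $S_i$ is contained in a flat of rank $k-1$.
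\end{proof}

\subsection{Simplicial complexes and Leray properties}

Call $S\subseteq V$ a \emph{cover} if $V\setminus S\in X$. Let $\cN$ be the family of nonfaces of $X$ of size $d+1$. Two members of $\cN$ are \emph{adjacent} if they share $d$ vertices. For $A\in\cN$, put
\[
N(A)=\{v\in V\setminus A: A-a+v\in\cN\text{ for some }a\in A\},\qquad E(A)=A\cup N(A).
\]
The Kim--Lew condition says that no $(d+m)$-set $U$ with $A\subseteq U\subseteq E(A)$, $A\in\cN$, has rank at least $k$. We use the following known facts.

\begin{lemma}\label{lem:known}
Let $X$ be $d$-Leray.
\begin{enumerate}
\item All links of $X$ are $d$-Leray, and $\delta_X(\sigma)\geq\delta_X(\tau)$ for $\sigma\subseteq\tau$ \textup{(\cite[Proposition~3.1]{KM06}, \cite[Lemma~3.2]{Rao})}.
\item Every nonface of size at least $d+1$ contains a member of $\cN$ \textup{(\cite[Lemma~5.3]{KL})}.
\item If $A\in\cN$ and $E(A)\neq V$, then $N(A)+a$ is a cover for each $a\in A$ \textup{(\cite[Lemma~5.4]{KL})}.
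\item If all independent sets of a matroid on $V$ with rank function $\rho'$ are faces of $X$, then some $\sigma\in X$ has $\rho'(V\setminus\sigma)\leq\delta_X(\sigma)$ \textup{(\cite{KM05}; see \cite[Lemma~5.2]{KL})}.
\end{enumerate}
\end{lemma}

For a vertex $u$ of a complex $Y$, we also have the Mayer--Vietoris sequence
\begin{equation}\label{eq:MV}
\widetilde H_i(Y\setminus u)\to\widetilde H_i(Y)\to\widetilde H_{i-1}(\lk(Y,u))\to\widetilde H_{i-1}(Y\setminus u).
\end{equation}

\begin{lemma}\label{lem:private}
Let $A\notin X$ and $D\subseteq A$. For each $a\in D$, let $S_a$ be a cover with $S_a\cap A=\{a\}$. Then $w_X(F)\geq|\{a\in D:S_a\subseteq F\}|$ for every $F\subseteq V$.
\end{lemma}

\begin{proof}
We may assume that $D\neq\varnothing$ and that $F$ contains every $S_a$. Put $\tau=V\setminus\bigcup_{a\in D}S_a$. The set $\tau\cup(D-a)$ avoids $S_a$, so it is a face. The set $\tau\cup D$ contains $A$, so it is not a face. Thus $\lk(X,\tau)[D]$ is the boundary of the simplex on $D$, and $\delta_X(V\setminus F)\geq\delta_X(\tau)\geq|D|-1$.
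\end{proof}

The next lemma is familiar from the theory of linear resolutions; compare~\cite{ER}.

\begin{lemma}\label{lem:connected}
Any two members of $\cN$ are joined by a path in the adjacency graph.
\end{lemma}

\begin{proof}
Otherwise, choose $A,A'$ in different components with $S=A\cup A'$ as small as possible. Then $|S|\geq d+3$. Consider the Alexander dual $Y=\{G\subseteq S:S\setminus G\notin X\}$. For a vertex $x$ of $Y$, the set $S-x$ contains members of $\cN$. By minimality, they all lie in one component, and we label $x$ by it.

If $\{x,y\}$ is an edge of $Y$, then $S-x-y$ contains a member of $\cN$, so $x$ and $y$ have the same label. The elements of $A\setminus A'$ and of $A'\setminus A$ are vertices with different labels. Hence $Y$ is disconnected. Alexander duality~\cite{BT} gives $\widetilde H_{|S|-3}(X[S])\cong\widetilde H^0(Y)\neq0$, contrary to $L(X)\leq d$.
\end{proof}

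\begin{lemma}\label{lem:inject}
For $\tau\in X$, the inclusion $\lk(X,\tau)\subseteq X[V\setminus\tau]$ is injective on $\widetilde H_{d-1}$.
\end{lemma}

\begin{proof}
Let $\tau=\{u_1,\dots,u_s\}$, $E=V\setminus\tau$ and $L_i=\lk(X,\{u_1,\dots,u_i\})[E]$. The complex $Y=\lk(X,\{u_1,\dots,u_{i-1}\})[E+u_i]$ satisfies $\widetilde H_d(Y)=0$, $\lk(Y,u_i)=L_i$ and $Y\setminus u_i=L_{i-1}$. By~\eqref{eq:MV}, each inclusion $L_i\subseteq L_{i-1}$ is injective on $\widetilde H_{d-1}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:geom}}\label{sec:geomproof}

We select an extremal point by the sweeping method of Lov\'asz and Wegner. As in~\cite{KL}, we apply it to the intersecting subfamilies of nullity at most $t$, and as in~\cite{Rao}, we treat a degenerate case by lowering the dimension. The new step is the following lemma, which we apply to the normals of the constraints that are tight at the extremal point. Its proof uses pivots of the simplex method; see~\cite{MS} for their earlier use in colorful problems.

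\subsection{Auxiliary lemma}

Let $(g_j)_{j\in\Omega}$ be finitely many vectors in $\R^d$. Let $\theta\in\R^d$ be \emph{generic}, meaning that it is not in the linear hull of fewer than $d$ of them. A $d$-set $A\subseteq\Omega$ is \emph{positive} if $\theta=\sum_{j\in A}\lambda_j(A)g_j$ with all $\lambda_j(A)\geq0$. By genericity, the vectors indexed by $A$ then form a linear basis, and all $\lambda_j(A)>0$. For $G\subseteq\Omega$, put
\[
K(G)=\{y\in\R^d:\ip{g_j}{y}\geq0\text{ for all }j\in\Omega\setminus G\}.
\]

\begin{lemma}\label{lem:pivot}
Consider a matroid on $\Omega$ with rank function $\rho'$ and span operator $\Span'$. Let $\cA$ be a nonempty family of positive sets that is \emph{closed}: if $A\in\cA$ and $u\notin\Span'A$, then every positive subset of $A+u$ belongs to $\cA$. Then there are $A\in\cA$ and $G\subseteq\Omega$ such that
\[
\rho'(G)+d-\dim K(G)\leq\rho'(A).
\]
\end{lemma}

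\begin{proof}
We use induction on $d$. If some member of $\cA$ is independent in the matroid, take $G=\varnothing$. This covers $d=0$.

Otherwise, let $\kappa$ be the largest rank of a member of $\cA$, and let $Z$ be a circuit contained in a member of rank $\kappa$. The family
\[
\cA'=\{A\in\cA:\rho'(A)=\kappa,\ Z\subseteq A\}
\]
is also closed. Indeed, let $A\in\cA'$ and $u\notin\Span'A$, and suppose that $A+u-a$ is positive. It belongs to $\cA$, while $\rho'(A+u)=\kappa+1$. So deleting $a$ lowers the rank to $\kappa$, and therefore $a\notin Z$.

Fix $x\in Z$, and choose $A_1\in\cA'$ for which $\lambda=\lambda_x(A_1)$ is smallest. Define $y\in\R^d$ by $\ip{g_x}{y}=-1$ and $\ip{g_j}{y}=0$ for $j\in A_1-x$. Then $\ip{\theta}{y}=-\lambda$. Put
\[
\Omega_0=\{j:\ip{g_j}{y}=0\},\qquad P=\{j:\ip{g_j}{y}<0\},\qquad
\cA_0=\{A_0\subseteq\Omega_0:A_0+x\in\cA'\}.
\]
Then $x\in P$ and $A_1-x\in\cA_0$. Pairing with $y$ shows that $\lambda_x(A_0+x)=\lambda$ for all $A_0\in\cA_0$. We claim that
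\begin{equation}\label{eq:P}
P\subseteq\Span'(A_0+x)\qquad\text{for every }A_0\in\cA_0.
\end{equation}
Suppose that $u\in P$ lies outside this span. Expand $\theta-sg_u$ in the linear basis indexed by $A_0+x$. All coefficients are positive at $s=0$. The coefficient of $g_x$ equals $\lambda+s\ip{g_u}{y}$, which decreases strictly. At the first $s>0$ where some coefficient vanishes, we obtain a positive subset $A'$ of $A_0+x+u$. Since $\cA'$ is closed, $A'\in\cA'$. Hence $x\in A'$ and $\lambda_x(A')<\lambda$, a contradiction. This proves~\eqref{eq:P}.

We now pass to the space $y^\perp$, the vectors indexed by $\Omega_0$, and the vector $\theta_0=\theta-\lambda g_x$, which is generic there. On $\Omega_0$ we use the matroid with rank function $\rho'(\,\cdot\cup P)-\rho'(P)$. The members of $\cA_0$ are positive for $\theta_0$. To see that $\cA_0$ is closed, let $A_0\in\cA_0$ and $u\in\Omega_0\setminus\Span'(A_0\cup P)$, and let $A_0'\subseteq A_0+u$ be positive for $\theta_0$. Then $u\notin\Span'(A_0+x)$, and $A_0'+x$ is positive for $\theta$. So $A_0'+x\in\cA'$.

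By induction and~\eqref{eq:P}, there are $A_0\in\cA_0$ and $G_0\subseteq\Omega_0$ with
\[
\rho'(G_0\cup P)+(d-1)-\dim K_0\leq\rho'(A_0\cup P)=\rho'(A_0+x),
\]
where $K_0=\{y'\in y^\perp:\ip{g_j}{y'}\geq0\text{ for all }j\in\Omega_0\setminus G_0\}$. Put $G=G_0\cup P$. Every $j\notin G\cup\Omega_0$ has $\ip{g_j}{y}>0$. Thus $K(G)$ contains $y$, and for each $y'\in K_0$ it contains $y'+sy$ for large $s$. It follows that $\dim K(G)\geq\dim K_0+1$, so $G$ and $A=A_0+x$ are as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:geom} and Corollary~\ref{cor:geom}}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
Choose a point in every nonempty intersection, and replace each $C_v$ by the convex hull of the chosen points that it contains. This preserves the hypothesis and only shrinks the sets. So we may assume that every $C_v$ is a polytope, possibly empty. Call a point \emph{deep} if it misses at most $m-1$ of the sets. We assume that (iii) fails and argue by induction on $d$.

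If $d=0$, then $k=m$, and $N=\{v:C_v=\varnothing\}$ contains no independent $m$-set. Thus $F=\Span N$ satisfies~(ii).

Let $d\geq1$. There is a hyperplane $H$ containing all deep points. Put
\[
\cR=\{R\subseteq V:|R|=d+1,\ \nu(R)\leq t,\ C(R)\neq\varnothing\}.
\]

\smallskip
\noindent\emph{Case 1: $C(R)$ meets $H$ for every $R\in\cR$.}
Let $A$ be a $d$-set with $\rho(A)\geq k-m$. By~\eqref{eq:greedy}, it extends to a $(d+m)$-set of rank at least $k$. By the hypothesis, $A$ is then contained in a member of $\cR$, so $C(A)\cap H\neq\varnothing$.

If $k=m$, this applies to every $d$-set, and Helly's theorem in $H$ gives~(i). Otherwise, the family $(C_v\cap H)_{v\in V}$ satisfies the semi-intersecting condition with parameters $(d-1,r,1,k-m)$. For these parameters, alternative~(iii) implies~(i). So induction gives either~(i), or a flat $F$ for which $C(V\setminus F)\cap H$ is nonempty and has dimension at least $d-(k-m)+\rho(F)$. The latter implies~(ii).

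\smallskip
\noindent\emph{Case 2: $C(R_0)\cap H=\varnothing$ for some $R_0\in\cR$.}
Describe each nonempty $C_v$ by finitely many inequalities $\ip{g_j}{\cdot}\geq b_j$, using different indices $j$ for different $v$. Let $Q$ be a closed ball containing all the sets. For a generic $\theta$ sufficiently close to a suitable normal vector of $H$, the minimum of $\ip{\theta}{\cdot}$ on $C(R_0)$ exceeds all its values on $H\cap Q$.

Choose $R\in\cR$ for which the minimum of $\ip{\theta}{\cdot}$ on $C(R)$ is largest, and let $z$ be a point where this minimum is attained. Then $z\notin H$, so the set $N=\{v:z\notin C_v\}$ has at least $m$ elements.

Let $\Omega$ index the inequalities of the sets $C_v$, $v\notin N$, that are tight at $z$. Let $\pi:\Omega\to V\setminus N$ send each inequality to the index of its set. The function
\[
\rho'(G)=\rho(\pi(G)\cup N)-\rho(N)
\]
is the rank function of a matroid on $\Omega$. Let $\cA$ consist of the positive sets $A\subseteq\Omega$ with $\nu(\pi(A))\leq t$. By linear programming duality and Carath\'eodory's theorem for cones, there is a positive set $A$ with $\pi(A)\subseteq R$. Hence $\cA\neq\varnothing$. If $u\notin\Span'A$, then $\pi(u)\notin\Span\pi(A)$, so $\nu(\pi(A+u))=\nu(\pi(A))$. Since nullity is monotone, $\cA$ is closed.

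We claim that
\begin{equation}\label{eq:rank}
\rho(\pi(A)\cup N)\leq k-1\qquad\text{for every }A\in\cA.
\end{equation}
Suppose not, and put $S=\pi(A)$. By~\eqref{eq:greedy}, there is an $m$-set $W\subseteq N$ such that $\rho(S\cup W)\geq k$ or $\nu(S\cup W)\leq t$. In either case, $S\cup W$ extends to a $(d+m)$-set $U$ of rank at least $k$. The hypothesis gives $v\in W$ with $R'=(U\setminus W)+v\in\cR$. Since $A$ is positive, $z$ is the unique minimizer of $\ip{\theta}{\cdot}$ on $C(S)$. The compact set $C(R')$ lies in $C(S)\setminus\{z\}$, so the minimum on $C(R')$ exceeds $\ip{\theta}{z}$. This contradicts the choice of $R$ and proves~\eqref{eq:rank}.

Take $G$ from Lemma~\ref{lem:pivot}, and put $F=\Span(\pi(G)\cup N)$. By~\eqref{eq:rank},
\[
\rho(F)+d-\dim K(G)\leq k-1.
\]
For $v\notin F$, the set $C_v$ contains $z$, and its tight inequalities are indexed by elements of $\Omega\setminus G$. Hence $C(V\setminus F)$ contains $z+y$ for all sufficiently short $y\in K(G)$. Therefore $\dim C(V\setminus F)\geq\dim K(G)$, which gives~(ii).
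\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:geom}]
In alternatives~(i) and~(ii), apply Lemma~\ref{lem:count}(i) to $w_C$. In alternative~(iii), let $S_i$ index the sets that miss the $i$th point. This point lies in $C(V\setminus F)$ whenever $S_i\subseteq F$. The points are affinely independent, so Lemma~\ref{lem:count}(ii) applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:top}}\label{sec:topproof}

We prove a more precise statement, which is needed in the next section.

\begin{proposition}\label{prop:local}
Let $(X,M)$ satisfy the Kim--Lew condition, and suppose that alternatives \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:top} fail. Then $\cN\neq\varnothing$, and
\begin{equation}\label{eq:local}
|N(A)|\leq m-2\quad\text{and}\quad\rho(E(A))\geq k\qquad\text{for every }A\in\cN.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $\rho(E(A))\leq k-1$ for some $A\in\cN$. Then $E(A)\neq V$, and Lemmas~\ref{lem:known}(iii) and~\ref{lem:private} give $w_X(\Span E(A))\geq d+1$. This yields alternative~(ii). Hence $\rho(E(A))\geq k$ for all $A\in\cN$.

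If $A\in\cN$ and $\rho(A)\geq k-m+1$, then $|N(A)|\leq m-2$. Indeed, otherwise~\eqref{eq:greedy} gives a $(d+m)$-set of rank at least $k$ between $A$ and $E(A)$. In turn, $|N(A)|\leq m-2$ implies $\rho(A)\geq k-m+2$, so every member of $\cN$ adjacent to $A$ has rank at least $k-m+1$. By Lemma~\ref{lem:connected}, it remains to find one $A\in\cN$ with $\rho(A)\geq k-m+1$, that is, with $\nu(A)\leq t$.

Suppose that there is none. The bases of $M^t$ have at least $r\geq d+1$ elements and contain no member of $\cN$, so they are faces. Lemma~\ref{lem:known}(iv) gives $\sigma\in X$ with
\[
\min\{|V\setminus\sigma|,\ \rho(V\setminus\sigma)+t\}\leq\delta_X(\sigma).
\]
Since (i) fails, $\sigma\neq V$. A complex with at most $j\geq1$ vertices has Leray number less than $j$, so $\delta_X(\sigma)<|V\setminus\sigma|$. Therefore $F=\Span(V\setminus\sigma)$ is a cover with $\delta_X(V\setminus F)\geq\rho(F)+d+m-k$. This yields~(ii), a contradiction.
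\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top} and Corollary~\ref{cor:top}]
If (i) or (ii) holds, then Lemma~\ref{lem:count}(i) gives the required flats. Otherwise, take $A\in\cN$ and put $N=N(A)$. By~\eqref{eq:local}, we have $|N|\leq m-2$ and $E(A)\neq V$. Thus $N+a$ is a cover for every $a\in A$. This means that $A$ is the only minimal nonface of $X[V\setminus N]$, which is~(iii). Lemmas~\ref{lem:private} and~\ref{lem:count}(ii), applied to these covers, give the flats.

In a partition matroid, every flat is spanned by a subset of any given basis. This proves the last assertion of the corollary.
\end{proof}

\section{Proofs of Theorems~\ref{thm:threshold} and~\ref{thm:strong}: the positive parts}\label{sec:basis}

Write $\Sigma(B)=\Sigma_{w_X}(B)$. By Lemma~\ref{lem:count}(i) and Proposition~\ref{prop:local}, we may assume throughout this section that $\cN\neq\varnothing$ and that~\eqref{eq:local} holds. In particular, $m\geq2$, and we need a basis with $\Sigma(B)\geq d+1$. Put $n=m-2$ and
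\[
E_0=\bigcup_{A\in\cN}A=\bigcup_{A\in\cN}E(A).
\]

\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:small}
Suppose that $|E_0|\leq d+1+n$, and that $k>m$ or $m>d$. Then $\Sigma(B)\geq d+1$ for some basis $B$.
\end{lemma}

\begin{proof}
Every $(m-1)$-subset of $E_0$ meets all members of $\cN$, so it is a cover by Lemma~\ref{lem:known}(ii). Since $\rho(E_0)\geq k$, some basis $B$ contains a $k$-subset $B_0$ of $E_0$. The $(k-1)$-subsets of $B_0$ give $\Sigma(B)\geq k$, which suffices if $m>d$. If $k>m$, then the sets $J$ with $|J\cap B_0|=k-2$ are covers too. Hence $\Sigma(B)\geq k+\binom k2(r-k)\geq r\geq d+1$.
\end{proof}

When $E_0$ is larger, we can shorten more than half of the covers supplied by Lemma~\ref{lem:known}(iii) for a suitable nonface.

\begin{lemma}\label{lem:large}
Suppose that $|E_0|>d+1+n$. Then there are $A\in\cN$, an $n$-set $N$ with $N(A)\subseteq N\subseteq V\setminus A$, and a set $D\subseteq A$ with $2|D|\geq d+2$, such that for each $a\in D$ there is $v_a\in N$ for which $N+a-v_a$ is a cover.
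\end{lemma}

\begin{proof}
If $|N(A)|<n$ for some $A\in\cN$, extend $N(A)$ to an $n$-set $N\subseteq V\setminus A$. Then take $D=A$ and any $v_a\in N\setminus N(A)$.

Otherwise, all sets $E(A)$ have size $d+1+n$, and they are not all equal. By Lemma~\ref{lem:connected}, some $(d+2)$-set $S$ contains two members of $\cN$ with different values of $E(\cdot)$. Among the values taken on the members of $\cN$ contained in $S$, let $E$ be a least frequent one. Put
\[
S_1=\{x\in S:S-x\in\cN,\ E(S-x)=E\},\qquad D=S\setminus S_1.
\]
Then $S_1\neq\varnothing$ and $2|D|\geq d+2$. Also $S\subseteq E$, because $S$ contains at least two members of $\cN$.

In the chain complex of the full simplex on $V$, write $\partial S=\sum_{x\in S}\varepsilon_x(S-x)$ with $\varepsilon_x=\pm1$. Consider the $(d-1)$-cycle
\[
\xi=\sum_{x\in S_1}\varepsilon_x\,\partial(S-x)=-\sum_{a\in D}\varepsilon_a\,\partial(S-a).
\]
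By Lemma~\ref{lem:known}(iii), the first expression shows that $\xi$ is a cycle of $L=\lk(X,V\setminus E)$.

The second expression shows that $\xi$ is a boundary in $X[E]$. Indeed, let $a\in D$. Either $S-a\in X$, or $E(S-a)$ differs from $E$ and has the same size. In the latter case there is $u\in E\setminus E(S-a)$, and the cone over $\partial(S-a)$ with apex $u$ lies in $X[E]$. By Lemma~\ref{lem:inject}, $\xi$ is therefore a boundary in $L$.

Fix $x\in S_1$, and put $A=S-x$ and $N=N(A)=E\setminus A$. For $a\in D$, the simplex $A-a$ has coefficient $\pm1$ in $\xi$. So it is contained in a $d$-dimensional face $A-a+v_a$ of $L$. Since $A\notin X$, we have $v_a\neq a$, and hence $v_a\in N$. The complement of the face $(V\setminus E)\cup(A-a+v_a)$ of $X$ is $N+a-v_a$.
\end{proof}

\subsection{The Kim--Lew condition}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}\textup{(i)}]
By Lemma~\ref{lem:small}, we may take $A$, $N$, $D$ and $v_a$ from Lemma~\ref{lem:large}. Put $S_a=N+a-v_a$ for $a\in D$, and $S_a=N+a$ for $a\in A\setminus D$. Choose a basis $B$ that contains bases of $N$, of $N\cup D$ and of $N\cup A$. Let $c_a$ be the number of $J\in\binom B{k-1}$ with $S_a\subseteq\Span J$. Lemma~\ref{lem:private} gives $\Sigma(B)\geq\sum_{a\in A}c_a$.

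For $a\in B\cap D$, the set $S_a$ lies in the span of at most $n$ elements of $B$. Indeed, if $N$ is independent, then $S_a\subseteq B$; otherwise we use $(B\cap N)+a$. By~\eqref{eq:count},
\[
c_a\geq\beta:=\binom{r-n}{k-1-n}=\binom{q+e}{q-1}\qquad\text{for }a\in B\cap D.
\]
We have $\beta\geq q\geq2$, and $q\beta\geq d+1$ by assumption. There are three cases.

If $\rho(N\cup D)\geq k$, then $|B\cap D|\geq k-n=q$, so $\Sigma(B)\geq q\beta\geq d+1$.

If $\rho(N\cup D)\leq k-2$, then~\eqref{eq:count} gives $c_a\geq2$ for all $a\in D$, so $\Sigma(B)\geq2|D|\geq d+2$.

If $\rho(N\cup D)=k-1$, then $c_a\geq1$ for all $a\in D$, and $|B\cap D|\geq q-1$. Since $\rho(N\cup A)\geq k$, there is also an element $a\in(B\cap A)\setminus D$. It has $c_a\geq1$, because $n+1\leq k-1$. Hence
\[
\Sigma(B)\geq|D|+(q-1)(\beta-1)+1=|D|+\frac{q\beta+(q-2)(\beta-2)}2\geq d+1.\qedhere
\]
\end{proof}

\subsection{The strengthened condition}

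\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:strong}]
A connected subfamily of $\cN$ with $j$ members has a union of size at most $d+j$ and an intersection of size at least $d+2-j$.

Suppose that $|\cN|\geq m$. Take $A\in\cN$ and, for each $v\in N(A)$, one adjacent member containing $v$. These are at most $m-1$ sets. By Lemma~\ref{lem:connected}, they extend to a connected subfamily with $m$ members. Its union contains $E(A)$, so it has rank at least $k$, and it lies in a $(d+m)$-set. This violates the strengthened condition.

Thus $|\cN|\leq m-1$, and so $|E_0|\leq d+1+n$. By Lemma~\ref{lem:small}, only the case $3\leq k=m\leq d$ remains. Here the members of $\cN$ have two common vertices $a,b$, and $\{a\}$ and $\{b\}$ are covers. Let $B$ contain a basis of $\{a,b\}$. Each of $a,b$ lies in the span of at most one element of $B$. Lemma~\ref{lem:private} and~\eqref{eq:count} give
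\[
\Sigma(B)\geq2\binom{r-1}{k-2}\geq2(r-1)\geq d+1.\qedhere
\]
\end{proof}

\section{Counterexamples and sharpness}\label{sec:examples}

\subsection{Counterexamples to Conjecture~\ref{conj}}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}\textup{(ii)} and of necessity in Theorem~\ref{thm:strong}]
In both constructions, $V=E\sqcup Q$ with $|Q|=e$. The matroid $M$ is the direct sum of the uniform matroid of rank $k$ on $E$ and the free matroid on $Q$. Its bases are the sets $B=B_0\cup Q$ with $B_0\in\binom Ek$, and every $(k-1)$-set is a flat. Both complexes will satisfy $|N(A)|\leq m-2$ for all $A\in\cN$, which implies the Kim--Lew condition.

\smallskip
\noindent\emph{Case 1: $k=m\leq d$.}
We use the complex $X=\{\sigma\subseteq V:|\sigma\cap E|\leq d\}$ from Section~7 of~\cite{Rao}, with $|E|=d+m-1$. Since $e\geq1$, we have $|V|\geq d+m$. Each induced subcomplex is a cone or has dimension less than $d$, so $X$ is $d$-Leray. Also, $N(A)=E\setminus A$ has size $m-2$.

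A $(k-1)$-set $J\subseteq B$ is a cover exactly when $J\subseteq B_0$. Its complement is then a maximal face, so $w_X(J)=1$. Thus $\Sigma(B)=m\leq d$ for every basis. If $m=2$, then $|\cN|=1$, so the strengthened condition holds as well.

\smallskip
\noindent\emph{Case 2: $2\Psi(q,2e)\leq d$.}
Here $d\geq4(q+2e)$, so $n:=m-2=r-q-e\geq2$. Let $E=[n]\times[d+1]$, viewed as $n$ ordered columns. Then $|E|\geq d+m\geq k$. Let $X$ be the complex on $V$ whose minimal nonfaces are
\[
A_\alpha=\{(i,j)\in E:j\leq\alpha_i\},\qquad \alpha\in\mathbb Z_{\geq0}^n,\quad \alpha_1+\dots+\alpha_n=d+1.
\]
Its Stanley--Reisner ideal is the standard polarization of $(x_1,\dots,x_n)^{d+1}$. Every element of $N(A_\alpha)$ has the form $(i,\alpha_i+1)$, so $|N(A_\alpha)|\leq n$.

To see that $X$ is $d$-Leray, say that a complex has \emph{type $h$} if it arises as follows. Its ground set consists of disjoint ordered columns and some further elements. A set is a face when the lengths of the maximal initial segments of the columns that it contains add up to at most $h$. Deleting an element preserves the type, since we may cut its column at that element. For $h\geq1$, the link of the first vertex of a column has type $h-1$. If $h=0$ or all columns are empty, the complex is a simplex or $\{\varnothing\}$. By~\eqref{eq:MV} and induction on the size of the ground set, a complex of type $h$ has $\widetilde H_i=0$ for $i\geq h$. All induced subcomplexes of $X$ have type $d$, as required.

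Fix a basis $B=B_0\cup Q$. Each column is a nonface, so every cover meets all columns. We may therefore assume that $B_0$ has $a_i+1\geq1$ elements in column $i$, where $\sum_i a_i=k-n=q$.

A cover $J\in\binom B{k-1}$ omits $j\geq1$ elements of $B_0$ and contains $j-1$ elements of $Q$. A face of $\lk(X,V\setminus J)$ misses an element of $J$ in every column, so it has at most $k-j-n=q-j$ vertices in $E$. The vertices of $J\cap Q$ are cone points of this link. Hence $w_X(J)\leq q-j+1\leq q$.

Moreover, $J$ omits some number $j_i\leq a_i$ of the elements of $B_0$ in column $i$, and
\[
\binom{a_i+1}{j_i}\leq(j_i+1)\binom{a_i}{j_i}\leq2^{j_i}\binom{a_i}{j_i}.
\]
By Vandermonde's identity, there are at most $2^j\binom qj$ choices for $J\cap B_0$. Using $2^{j-1}\binom e{j-1}\leq\binom{2e}{j-1}$, we obtain
\[
\Sigma(B)\leq q\sum_{j\geq1}2^j\binom qj\binom e{j-1}
\leq2q\sum_{j\geq1}\binom qj\binom{2e}{j-1}=2\Psi(q,2e)\leq d.\qedhere
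\]
\end{proof}

\subsection{The conjecture of Kim and Lew}

\begin{proof}[Proof of Theorem~\ref{thm:KLfalse}]
We start from a known eight-vertex triangulation $Z$ of the dunce hat (see~\cite{BL}), with triangles
\[
124,\ 127,\ 128,\ 134,\ 135,\ 136,\ 156,\ 178,\ 235,\ 237,\ 238,\ 245,\ 348,\ 367,\ 456,\ 468,\ 678.
\]
Its edges are all pairs except $26,47,57,58$, and each edge lies in at least two triangles.

For completeness, we check that $Z$ is contractible. Present its fundamental group using the spanning tree formed by the edges at vertex $1$, and put $x=[23]$. The triangles other than $468$ give $[25]=[45]=[46]=x$ and $[37]=[38]=[48]=[67]=[68]=x^{-1}$, and make all remaining edges trivial. The triangle $468$ then gives $x=1$. So $Z$ is a simply connected $2$-complex of Euler characteristic $8-24+17=1$, and hence is contractible.

Let $Y$ be the cone with apex $9$ over the cycle $(4,7,5,8,1,2,6,3)$, together with the triangles $457$, $578$ and $126$. It collapses onto the cone through the edges $45,78,16$. The intersection $Y\cap Z$ is the tree with edges $12,16,18,34,36,45,78$. Hence $X=Y\cup Z$ is a contractible $2$-complex. It has no nonzero $2$-cycles, so it is $2$-Leray for all coefficients.

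Every pair of the nine vertices lies in at least two triangles of $X$. Therefore any six of the other seven vertices include one that completes the pair to a triangle. Thus the hypothesis of the conjecture holds for the free matroid and $m=k=6$. However, every face $\tau$ has $\rho(V\setminus\tau)\geq6>k-1$.
\end{proof}

\subsection{Sharpness of the geometric results}\label{sec:sharp}

Let $d\geq1$, and let $\Delta\subseteq\R^d$ be a $d$-simplex with facets $\Delta_0,\dots,\Delta_d$. A family of $d+1$ copies of these $d+2$ sets has empty intersection only if it consists of all the facets.

First let $k\geq2$. Let each of the first $k-1$ colors consist of $m$ copies of every facet, and each other color of $\Delta$ alone. If $C(A+v)=\varnothing$ for all $v\in W$, then $A\cup W$ uses only the first $k-1$ colors, so the semi-intersecting condition holds. Every point misses at least $m$ sets, so only alternative~(ii) of Theorem~\ref{thm:geom} holds. Exactly one flat $F$ of rank $k-1$ has $C(V\setminus F)\neq\varnothing$. Hence the number $d+1$ in Corollary~\ref{cor:geom} cannot be increased; compare Theorem~2.8(ii) in~\cite{Rao}.

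Next let $2\leq m\leq k<m+d$, and index the colors modulo $r$. Put one copy of $\Delta$ in every color, and one copy of $\Delta_i$ in each of the colors $i,\dots,i+m-2$. No facet has $m$ copies, so the semi-intersecting condition holds. A set of $j<r$ colors contains at most $\max\{0,j-m+2\}$ of these cyclic intervals. Hence, for a flat $F\neq V$ with $C(V\setminus F)\neq\varnothing$,
\[
\dim C(V\setminus F)\leq\rho(F)-m+1<d+1-k+\rho(F).
\]
So only alternative~(iii) holds. The only points that miss at most $m-1$ sets are the $d+1$ vertices of $\Delta$, and each of them misses exactly $m-1$.

\begin{proof}[Proof of Corollary~\ref{cor:vectors}]
For necessity, apply Theorem~\ref{thm:geom} with $m=1$ and $k=r=d+1$. Alternatives~(i) and~(iii) give $d_{d+1}\geq0$. Alternative~(ii) gives $d_i\geq d+1-i$ for $i=d+1-\rho(F)$.

For sufficiency, take the largest $i$ with $d_i\geq d+1-i$, and put $h=d+1-i$. For $j\leq i$, let $\cC_j$ consist of one $d_j$-dimensional linear subspace containing $\R^h$. If $h=0$, we are done. Otherwise, the maximality of $i$ gives $d_j\leq h-2$ for all $j>i$.

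Take a polytope in $\R^h$ that is combinatorially an $h$-cube and, if $h\geq2$, has no two parallel facets. Assign to each of the $h$ indices $j>i$ its own pair $P_j,P_j'$ of opposite facets. Choose a convex set $Z_j\subseteq\aff P_j\cap\aff P_j'$ of dimension $d_j$, and put
\[
\cC_j=\{\conv(P_j\cup Z_j),\ \conv(P_j'\cup Z_j)\}.
\]
Since $P_j$ lies strictly on one side of $\aff P_j'$ in $\R^h$, we have $\bigcap\cC_j=Z_j$. Every choice of one set from each family has a vertex of the cube in its intersection.
\end{proof}

\end{document}
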